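\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ftheorem}{Theorem}
\newtheorem{fproposition}[ftheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\tG}{\tilde G}
\newcommand{\tB}{\tilde B}
\newcommand{\tT}{\tilde T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Equivariant vector bundles on group completions\\ via the Gauss decomposition}
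\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.~Kato's classification of bi-equivariant vector bundles on a regular embedding of a connected reductive group [J. reine angew. Math. {\bf 581} (2005)]. We write down a frame on the big cell and compute the left and the right translations in it. The two formulas show at once that Kato's conditions are necessary and sufficient. We also characterize the morphisms with locally free kernel and cokernel, and show by an example that the original statement on these morphisms needs one more condition.
\end{abstract}

\tableofcontents

\section*{Introduction}
Fix a connected reductive group $G$ over an algebraically closed field $k$ of characteristic zero, with $G\times G$ acting by $(g_1,g_2)x=g_1xg_2^{-1}$. Let $X=X(\Sigma)$ be the regular embedding of $G$ with fan $\Sigma$. Smooth toric varieties and the wonderful compactifications of De Concini and Procesi \cite{DP} are the basic examples. We study vector bundles on $X$ which are equivariant under $\tG\times\tG$, where $\tG\to G$ is a finite cover with kernel $Z$.

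The fiber $V$ of such a bundle $\cE$ at the identity is a $\tG\times Z$-module. Each ray $\tau$ of $\Sigma$ filters $V$ by the order of growth along the corresponding one-parameter subgroup. Write $\Xi(\cE)=(V,\{F^\tau\})$ for these data. When $G$ is a torus, Klyachko \cite{Kl} showed that the filtrations which occur are those admitting a common adapted basis on each cone. Kato \cite{Ka} found the answer for every $G$. Each $F^\tau$ must also be \emph{transversal}: it is stable under the parabolic subgroup of $\tau$ and under $Z$, and
$$e_\alpha F^\tau(n)\subset F^\tau(n+\pr\tau\alpha)$$
for all root vectors $e_\alpha$ with $\pr\tau\alpha<0$. Our purpose is to give an elementary proof of his theorem.

\begin{ftheorem}[Kato; cf.\ Theorem \ref{main} (1)]\label{A}
The functor $\Xi$ is an equivalence from the category of $\tG\times\tG$-equivariant vector bundles on $X$ to the category of $\tG\times Z$-modules with transversal filtrations admitting a common adapted basis on each cone.
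\end{ftheorem}

The proof in \cite{Ka} reduces to a trivial action of $Z$ by means of the equivariant Picard group. It obtains transversality from a Tannakian comparison of two families of standard bundles, and it builds the inverse functor by successive modifications along the boundary. Asok and Parson \cite{AP} announced a generalization to ``neutralizable'' toroidal spherical varieties and outlined a more conceptual proof. They descend to the semidirect product of a torus with a group scheme over a toric slice, which has to be shown smooth with connected fibers. They then apply Klyachko's theorem to the bundle and to the Lie algebra of this group scheme, and integrate the Lie algebra action. Mason-Brown and Tao \cite{MT} treat varieties with two orbits, using a stabilizer group scheme over a line.

We work directly with matrices. Choose a representation $\mu$ of the maximal torus on $V$ which splits the filtrations on a cone. On the big cell of $G$, the formula
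$$A_\mu(u^-tu)\,v=(u^-,(tu)^{-1})\cdot\mu(t)v$$
defines a frame of the homogeneous bundle with fiber $V$. We declare this frame to be regular along the boundary. The only question is whether the group respects this declaration, and the Gauss decomposition answers it. Let $\rho$ be the action of $\tG$ on $V$.

\begin{fproposition}[cf.\ Lemma \ref{gauss}]\label{B}
Up to invertible factors which do not depend on $t$, the matrices of a left and of a right translation in the frame $A_\mu$ are
$$\mu(t)^{-1}\rho(b)\,\mu(t)\qquad\text{and}\qquad\mu(t)^{-1}\rho(tyt^{-1})\,\mu(t).$$
Here $b$ lies in the Borel subgroup, $y$ lies in the opposite unipotent subgroup, and neither depends on $t$.
\end{fproposition}

Matrices of the first kind have no poles exactly when the filtrations are Borel-stable. Those of the second kind have no poles exactly when the negative root vectors shift the filtrations as above. So one computation gives both necessity and sufficiency. It takes place in the group itself, which leaves nothing to descend or to integrate, and it treats all characters of $Z$ together.

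Apart from textbook facts, we quote only the local structure theorem for $X$, which says nothing about bundles. Klyachko's theorem is not assumed, but the arguments with gradings and eigensections in \S\ref{found} are his, with $Z$ carried along. Two ideas come from \cite{Ka}: the left and the right action are responsible for the two conditions on $F^\tau$, and the bundle can be prescribed one divisor at a time. Restriction to the toric slice is used in both \cite{Ka} and \cite{AP}. In a similar spirit to ours, Li \cite{Li} constructs the wonderful compactification itself from its big cell.

Kato's theorem has a second assertion, which matches the morphisms with locally free kernel and cokernel with the linear maps satisfying two conditions (L) and (R). Read literally, it fails whenever $\Sigma$ has a two-dimensional cone (Example \ref{counter}), because a condition (K) on the kernel is missing. We prove the corrected statement, which agrees with the original one for all other fans.

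\begin{ftheorem}[cf.\ Theorem \ref{main} (2)]
A morphism $\varphi$ of equivariant bundles has locally free kernel and cokernel if and only if $\Xi(\varphi)$ satisfies {\rm (L)}, {\rm (R)} and {\rm (K)}.
\end{ftheorem}

The paper is arranged as follows. In \S\ref{notation} we recall the setting and the two categories. In \S\ref{found} we introduce the frames and show that $\Xi$ is fully faithful. The Gauss decomposition enters in \S\ref{actions}. In \S\ref{MT} we state and prove the main theorem.

\section{Notation and conventions}\label{notation}
\subsection{Algebraic groups}
We refer to \cite{Sp} for the structure of reductive groups. Let $\tG\to G$ be a connected finite cover which is the product of a torus and a simply connected semisimple group. Its kernel $Z$ is central, and we put $h=|Z|$ and $\Gamma=\tG\times\tG$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups of $G$. The roots of $B$ are called positive, and $e_\alpha$ is a root vector for the root $\alpha$. A tilde denotes the preimage in $\tG$, and we regard $U$ and $U^-$ also as subgroups of $\tG$. The \emph{Gauss decomposition} says that multiplication $U^-\times\tB\to\tG$ is an open embedding.

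Every character of $Z$ extends to $\tT$, and $X^*(T)$ consists of the characters of $\tT$ which are trivial on $Z$. The pairing of $X_*(T)$ with $X^*(T)$ extends to a $\mathbb Q$-valued pairing with $X^*(\tT)$. For $\tau\in X_*(T)$, let $\tilde\tau\in X_*(\tT)$ be the lift of $h\tau$. Let $P^\tau$ be the parabolic subgroup generated by $T$ and the root subgroups with $\pr\tau\alpha\ge0$.

All modules are rational and finite-dimensional. The stabilizer in $\Gamma$ of the identity $e\in G$ is $\tG\times Z$, embedded by $(g,z)\mapsto(g,gz)$. Hence taking the fiber at $e$ is an equivalence from $\Gamma$-equivariant bundles on $G$ to $\tG\times Z$-modules (cf.\ \cite[\S5.2]{CG}). We write $\cV$ for the bundle with fiber $V$. We write $\rho(g)$ and $\zeta(z)$ for the actions of $(g,g)$ and $(1,z)$ on $V$. The action of $Z$ on $V$ always means $\zeta$.

\subsection{Regular embeddings}
The regular embeddings $X=X(\Sigma)$ of $G$ are indexed by the nonsingular fans $\Sigma$ in $X_*(T)_{\mathbb R}$ supported in the dominant chamber. For a fan or a cone $\sigma$, let $\sigma(1)$ be the set of primitive generators of its rays. Thus every $\tau\in\Sigma(1)$ is dominant, and $\sigma(1)$ is part of a basis of $X_*(T)$ for each $\sigma\in\Sigma$. The toric variety $T(\Sigma)$ is the union of the affine charts $T(\sigma)$, where
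\begin{equation}\label{chart}
k[T(\sigma)]=\mathrm{span}\{\chi\in X^*(T)\;;\;\pr\tau\chi\le0\text{ for all }\tau\in\sigma(1)\}.
\end{equation}
So $\lim_{s\to0}(1,\tau(s))e$ exists in $T(\tau)$. Besides the smoothness of $X$, we use only the following standard fact.

\begin{theorem}[Local structure theorem; \cite{DP}, \cite{BLV}, {\cite[\S6.2]{BK}}]\label{local}
The inclusion $T\subset G$ extends to $T(\Sigma)\subset X$, and
$$U^-\times T(\Sigma)\times U\to X,\qquad(u^-,x,u)\mapsto u^-xu,$$
is an open embedding. Intersection with $T(\Sigma)$ is a bijection from the $G\times G$-orbits of $X$ to the $T$-orbits of $T(\Sigma)$.
\end{theorem}

Put $\Omega=U^-TU$ and $\Omega_\sigma=U^-T(\sigma)U$. Then $\Omega_\sigma\cap G=\Omega$, and the translates of the open sets $\Omega_\sigma$ cover $X$. The complement of $G$ is the union of the $\Gamma$-stable prime divisors $D_\tau$, $\tau\in\Sigma(1)$, and $D_\tau$ meets $\Omega_\sigma$ exactly when $\tau\in\sigma(1)$.

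\subsection{The category $\fC(\Sigma)_c$}
A \emph{filtration} of $V$ is a decreasing family of subspaces $F(n)$, $n\in\Z$, equal to $V$ for $n\ll0$ and to $0$ for $n\gg0$. A basis is \emph{adapted} to a family of subspaces if each of them is spanned by a part of the basis. A family with an adapted basis is called \emph{distributive}.

\begin{definition}[{\cite[\S1.3]{Ka}}]
Let $\tau\in\Sigma(1)$. A filtration $F$ of a $\tG\times Z$-module is \emph{$\tau$-transversal} if each $F(n)$ is $\tilde P^\tau\times Z$-stable and
\begin{equation}\label{shift}
e_\alpha F(n)\subset F(n+\pr\tau\alpha)\qquad(n\in\Z)
\end{equation}
for each root $\alpha$ with $\pr\tau\alpha<0$.

An object $(V,\{F^\tau\})$ of $\fC(\Sigma)_c$ is a $\tG\times Z$-module with a $\tau$-transversal filtration $F^\tau$ for each $\tau\in\Sigma(1)$, such that $\{F^\tau(n)\}_{\tau\in\sigma(1),n\in\Z}$ is distributive for each $\sigma\in\Sigma$. A morphism is a $\tG\times Z$-linear map $f:V_1\to V_2$ with $f(F_1^\tau(n))\subset F_2^\tau(n)$ for all $\tau$ and $n$.
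\end{definition}

In \cite{Ka}, condition (\ref{shift}) is also phrased for monomials in these root vectors, which is equivalent. Since $\tau$ is dominant, $\tilde P^\tau$ is generated by $\tB$ and the negative root subgroups with $\pr\tau\alpha=0$. Hence a $Z$-stable filtration $F$ is $\tau$-transversal if and only if
\begin{equation}\label{trans}
\text{$F$ is $\tB$-stable, and (\ref{shift}) holds for every negative root $\alpha$.}
\end{equation}

We consider three further conditions on a morphism $f$.
\begin{itemize}
\item[(L)] $f(F_1^\tau(n))=f(V_1)\cap F_2^\tau(n)$ for all $\tau\in\Sigma(1)$ and $n\in\Z$.
\item[(R)] For each $\sigma\in\Sigma$, the family $\{f(V_1)\}\cup\{F_2^\tau(n)\}_{\tau\in\sigma(1),n\in\Z}$ is distributive.
\item[(K)] For each $\sigma\in\Sigma$, the family $\{\ker f\}\cup\{F_1^\tau(n)\}_{\tau\in\sigma(1),n\in\Z}$ is distributive.
\end{itemize}
The first two define the morphisms of $\fC(\Sigma)$ in \cite{Ka}.

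\subsection{The category $EV(\Sigma)_c$ and the functor $\Xi$}
Let $EV(\Sigma)_c$ be the category of $\Gamma$-equivariant vector bundles on $X$ and equivariant $\cO_X$-linear maps. A map whose kernel and cokernel are locally free is called a \emph{vector bundle morphism}. These are the morphisms of $EV(\Sigma)$ in \cite{Ka}.

\begin{definition}\label{Xi}
For $\cE$ in $EV(\Sigma)_c$, put $\Xi(\cE)=(V,\{F^\tau\})$, where $V$ is the fiber at $e$ and
$$F^\tau(n)=\Bigl\{v\in V\;;\;\lim_{s\to0}s^{-hn}\,(1,\tilde\tau(s))\,v\text{ exists in the total space of }\cE\Bigr\}.$$
For a morphism $\varphi$, let $\Xi(\varphi)$ be its value at $e$.
\end{definition}

This is Kato's functor; see Remark \ref{compare} for the conventions.

\section{Foundational results on frames}\label{found}
\subsection{Gradings}
\begin{definition}
A \emph{grading} of a $\tG\times Z$-module $V$ is a representation $\mu:\tT\to\GL(V)$ with $\mu|_Z=\zeta$. If $V=\bigoplus_\lambda V^\lambda$ is its weight decomposition, we put
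$$F_\mu^\tau(n)=\bigoplus_{\pr\tau\lambda\ge n}V^\lambda .$$
We call $\mu$ a \emph{$\sigma$-splitting} of $(V,\{F^\tau\})$ if $F_\mu^\tau=F^\tau$ for all $\tau\in\sigma(1)$.
\end{definition}

No compatibility between $\mu$ and $\rho$ is required.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(1)] A distributive family of $Z$-stable subspaces has an adapted basis of $Z$-eigenvectors.
\item[(2)] A $\sigma$-splitting of $(V,\{F^\tau\})$ exists if and only if the $F^\tau(n)$ with $\tau\in\sigma(1)$ are $Z$-stable and form a distributive family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose each member of an adapted basis $v_1,\dots,v_d$ into $Z$-isotypical components. Expanding $v_1\wedge\dots\wedge v_d\neq0$, we find components $v_i'$ of $v_i$ which form a basis. A $Z$-stable subspace containing $v_i$ contains $v_i'$, so the new basis is adapted.

(2) Necessity is clear. Conversely, take a basis as in (1). The \emph{type} of a basis vector $v$ consists of its $Z$-character and the integers $n_\tau=\max\{n\,;\,v\in F^\tau(n)\}$, $\tau\in\sigma(1)$. For each type, choose $\lambda\in X^*(\tT)$ extending the $Z$-character, with $\lfloor\pr\tau\lambda\rfloor=n_\tau$ for all $\tau\in\sigma(1)$. This is possible because $\lambda$ may be changed by any element of $X^*(T)$, and $\sigma(1)$ is part of a basis of $X_*(T)$. Give each basis vector the weight chosen for its type.
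\end{proof}

\begin{lemma}\label{regular}
Let $\mu_1,\mu_2$ be gradings of $V_1,V_2$, let $f:V_1\to V_2$ be $Z$-linear, and let $\chi\in X^*(T)$. Then $\chi(t)\,\mu_2(t)^{-1}f\mu_1(t)$ is a function on $T$. It is regular on $T(\sigma)$ if and only if
$$f(F_{\mu_1}^\tau(n))\subset F_{\mu_2}^\tau(n+\pr\tau\chi)\qquad(\tau\in\sigma(1),\ n\in\Z).$$
\end{lemma}

\begin{proof}
A nonzero block $V_1^\lambda\to V_2^{\lambda'}$ of $f$ gets multiplied by the character $\chi+\lambda-\lambda'$, which lies in $X^*(T)$ because $f$ is $Z$-linear. By (\ref{chart}), regularity means that the integer $\pr\tau{\chi+\lambda-\lambda'}$ is at most $0$, for all these blocks and all $\tau\in\sigma(1)$. The inclusions mean that it is at most the fractional part of $\pr\tau\lambda$, which is the same condition.
\end{proof}

\subsection{Frames on the big cell}
Extend a grading $\mu$ of $V$ to $\tB$, trivially on $U$. For $x\in\Omega$, the image of $u^-p$ with $u^-\in U^-$ and $p\in\tB$, define
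\begin{equation}\label{frame}
A_\mu(x):V\to\cV_x,\qquad v\mapsto(u^-,p^{-1})\cdot\mu(p)v .
\end{equation}
Since $\mu|_Z=\zeta$, this does not change when $p$ is multiplied by an element of $Z$. So $A_\mu$ is a trivialization of $\cV$ over $\Omega$. If $\varphi:\cV_1\to\cV_2$ is the equivariant map with value $f$ at $e$, then
\begin{equation}\label{matrix}
A_{\mu_2}(x)^{-1}\,\varphi\,A_{\mu_1}(x)=\mu_2(t)^{-1}f\mu_1(t)\qquad(x=u^-tu).
\end{equation}

An \emph{eigenframe} of a bundle on $T(\sigma)$ is a basis of sections consisting of eigenvectors of $1\times\tT$. Its values at $e$, with their weights, define a representation of $\tT$ on the fiber $V$. This is a grading, because $1\times Z$ fixes $e$.

\begin{proposition}\label{frames}
Let $\cE$ be in $EV(\Sigma)_c$ and let $\sigma\in\Sigma$.
\begin{enumerate}
\item[(1)] $\cE$ has an eigenframe on $T(\sigma)$, and the grading of any eigenframe is a $\sigma$-splitting of $\Xi(\cE)$.
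\item[(2)] A grading $\mu$ is a $\sigma$-splitting of $\Xi(\cE)$ if and only if $A_\mu$ extends to a trivialization of $\cE$ over $\Omega_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $A_\mu$ extends to a trivialization over $\Omega_\sigma$. By (\ref{frame}), we have $(1,t)v=A_\mu(t^{-1})\mu(t)v$. So for $\tau\in\sigma(1)$, the limit in Definition \ref{Xi} exists exactly when $s^{-hn}\mu(\tilde\tau(s))v$ has a limit in $V$, that is, when $v\in F_\mu^\tau(n)$. This proves the ``if'' part of (2).

As $T(\sigma)$ is affine, there are eigensections $s_1,\dots,s_d$ forming a basis of the fiber at a point of its unique closed orbit. The locus where they are dependent is closed and $T$-stable. It misses the closed orbit, so it is empty, and we have an eigenframe. For any eigenframe, with grading $\mu$, the eigenvector equation reads $s_i(t)=(1,t^{-1})\mu(t)s_i(e)$. By Theorem \ref{local}, the sections $u^-xu\mapsto(u^-,u^{-1})s_i(x)$ trivialize $\cE$ over $\Omega_\sigma$, and they extend the sections $A_\mu s_i(e)$. The first paragraph now gives (1).

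Finally, let $\mu'$ be any other $\sigma$-splitting. By (\ref{matrix}) and Lemma \ref{regular} with $f=\mathrm{id}$, the matrix $A_\mu^{-1}A_{\mu'}$ and its inverse are regular on $\Omega_\sigma$. This proves the rest of (2).
\end{proof}

\begin{proposition}\label{ff}
For $\cE_1,\cE_2$ in $EV(\Sigma)_c$, the map $\varphi\mapsto\Xi(\varphi)$ is a bijection from the morphisms $\cE_1\to\cE_2$ to the $\tG\times Z$-linear maps $V_1\to V_2$ preserving all the filtrations.
\end{proposition}

\begin{proof}
The $\tG\times Z$-linear maps $f$ correspond to the equivariant maps $\varphi$ over $G$. The open subset of $X$ where $\varphi$ is regular is $\Gamma$-stable, so it equals $X$ if and only if it contains every $\Omega_\sigma$. In the frames of two $\sigma$-splittings, $\varphi$ has the matrix (\ref{matrix}). By Lemma \ref{regular}, this is regular on $\Omega_\sigma$ exactly when $f$ preserves $F^\tau$ for all $\tau\in\sigma(1)$.
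\end{proof}

\subsection{Poles in families}
\begin{lemma}\label{poles}
Let $S$ and $Y$ be smooth irreducible varieties, $Y^\circ\subset Y$ a dense open subset, and $\mathcal H$ a vector bundle on $S\times Y$. A section $c$ of $\mathcal H$ over $S\times Y^\circ$ extends to $S\times Y$ if and only if its restriction to $\{a\}\times Y^\circ$ extends to $\{a\}\times Y$ for each $a\in S$.
\end{lemma}

\begin{proof}
If $c$ does not extend, then by normality it has a pole of some order $m>0$ along a divisor $S\times D$. Let $\pi$ be a local equation of $D$. Then $\pi^mc$ is regular and nonzero at some point $(a,x)\in S\times D$. For this $a$, the restriction of $c$ is not regular at $x$. The converse is clear.
\end{proof}

\section{Actions and transversality}\label{actions}
In this section we fix a $\tG\times Z$-module $V$ and a grading $\mu$.

\subsection{Left and right translations}
The matrix of $\gamma\in\Gamma$ in the frame $A_\mu$ is the rational function
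$$c_\gamma(x)=A_\mu(\gamma x)^{-1}\circ\gamma\circ A_\mu(x)\in\GL(V).$$
For $b\in\tB$ and $y\in U^-$, define functions on $T$ by
$$\ell_b(t)=\mu(t)^{-1}\rho(b)\mu(t),\qquad r_y(t)=\mu(t)^{-1}\rho(tyt^{-1})\mu(t).$$

\begin{lemma}\label{gauss}
Let $g\in\tG$, $x=u^-tu\in\Omega$, $y\in U^-$ and $b\in\tB$. Then
\begin{align}
c_{(g,1)}(x)&=\mu(b)^{-1}\,\ell_b(t)&&\text{if }gu^-=yb,\label{left}\\
c_{(1,g^{-1})}(x)&=\mu(b)^{-1}\,r_{y^{-1}}(t)&&\text{if }ug=yb.\label{right}
\end{align}
\end{lemma}

\begin{proof}
Lift $t$ to $\tT$ and put $p=tu$, so that $\mu(p)=\mu(t)$. In the first case $gx=y\cdot bp$, and
$$(g,1)(u^-,p^{-1})=(y,(bp)^{-1})\,(b,b).$$
By (\ref{frame}), this gives $c_{(g,1)}(x)=\mu(bp)^{-1}\rho(b)\mu(p)$. In the second case put $y'=tyt^{-1}\in U^-$. Then $pg=y'\cdot tb$, so $xg=u^-y'\cdot tb$ and
$$(1,g^{-1})(u^-,p^{-1})=(u^-y',(tb)^{-1})\,(y',y')^{-1}.$$
This gives $c_{(1,g^{-1})}(x)=\mu(tb)^{-1}\rho(y')^{-1}\mu(p)$.
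\end{proof}

\subsection{The criterion for transversality}
For $\tau\in\Sigma(1)$, let $M_\mu^\tau$ be the set of rational sections $A_\mu\psi$ of $\cV$, where $\psi$ is a rational $V$-valued function on $X$ with no pole along $D_\tau$. By (\ref{matrix}) and Lemma \ref{regular} with $f=\mathrm{id}$, it depends on $\mu$ only through the filtration $F_\mu^\tau$.

\begin{proposition}\label{key}
$M_\mu^\tau$ is $\Gamma$-stable if and only if $F_\mu^\tau$ is $\tau$-transversal.
\end{proposition}

\begin{proof}
An element $\gamma$ sends $A_\mu\psi$ to $A_\mu\psi'$, where $\psi'(\gamma x)=c_\gamma(x)\psi(x)$. Since $\gamma D_\tau=D_\tau$, it maps $M_\mu^\tau$ into itself if and only if $c_\gamma$ has no pole along $D_\tau$. It suffices to test the elements $(g,1)$ and $(1,g^{-1})$, $g\in\tG$.

Fix $g$. The open set $U^-\tB=\tB^-U$ meets each of its left and right translates. Hence the decomposition $gu^-=yb$ exists for $u^-$ in a dense open subset of $U^-$, and the decomposition $ug=yb$ exists for $u$ in a dense open subset of $U$. In either case $y$ and $b$ are regular functions on a dense open subset $S\subset U^-\times U$, \emph{and they do not depend on $t$}. Thus (\ref{left}) or (\ref{right}) describes $c_\gamma$ on $S\times T$, and $c_\gamma$ has no pole along $D_\tau$ exactly when it extends to $S\times T(\tau)$. By Lemma \ref{poles}, this can be checked at each point of $S$ separately. All $b\in\tB$ and $y\in U^-$ occur, as we see by taking $g=yb$ and $u^-=u=1$. Therefore $M_\mu^\tau$ is $\Gamma$-stable if and only if
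$$\ell_b\text{ and }r_y\text{ are regular on }T(\tau)\text{ for all }b\in\tB\text{ and }y\in U^-.$$

By Lemma \ref{regular}, all $\ell_b$ are regular if and only if $F_\mu^\tau$ is $\tB$-stable. Since $r_y$ is multiplicative in $y$, it suffices to test it on the negative root subgroups, where
$$r_{\exp(ae_\alpha)}(t)=\exp\bigl(a\,\alpha(t)\,\mu(t)^{-1}e_\alpha\,\mu(t)\bigr)\qquad(a\in k).$$
This is a polynomial in $a$. It is regular on $T(\tau)$ for all $a$ if and only if its linear coefficient is. By Lemma \ref{regular} with $\chi=\alpha$, this is condition (\ref{shift}). We have arrived at (\ref{trans}).
\end{proof}

\section{Main theorem}\label{MT}
\begin{theorem}[cf.\ {\cite[Theorem 4.1]{Ka}}]\label{main}
\begin{enumerate}
\item[(1)] $\Xi$ is an equivalence of categories $EV(\Sigma)_c\to\fC(\Sigma)_c$.
\item[(2)] A morphism $\varphi$ of $EV(\Sigma)_c$ is a vector bundle morphism if and only if $\Xi(\varphi)$ satisfies {\rm (L)}, {\rm (R)} and {\rm (K)}.
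\end{enumerate}
\end{theorem}

\begin{example}[Condition (K) is needed]\label{counter}
Suppose that $\tau_1,\tau_2$ span a two-dimensional cone of $\Sigma$. Consider the sum of the two inclusions
$$\varphi:\cO_X(-D_{\tau_1})\oplus\cO_X(-D_{\tau_2})\to\cO_X .$$
Its cokernel is the structure sheaf of $D_{\tau_1}\cap D_{\tau_2}\neq\emptyset$, which is not locally free. The map $f=\Xi(\varphi):kv_1\oplus kv_2\to k$ sends both $v_i$ to $1$. The space $F_1^\tau(n)$ is spanned by the $v_i$ with $n\le-\delta_{\tau,\tau_i}$, and $F_2^\tau(n)=k$ exactly for $n\le0$. Each $\tau$ differs from $\tau_1$ or from $\tau_2$, so (L) holds. Condition (R) holds since $f$ is surjective. Condition (K) fails, since $kv_1$, $kv_2$ and $\ker f$ are three distinct lines in a plane.
\end{example}

\begin{remark}[The assertion $EV(\Sigma)\cong\fC(\Sigma)$]
The second assertion of \cite[Theorem 4.1]{Ka} is Theorem \ref{main} (2) without (K). If $\Sigma$ has no two-dimensional cone, then (K) is automatic, because one subspace and one filtration always have a common adapted basis. So the assertion holds for these fans, and Example \ref{counter} refutes it for all others.

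Note also that vector bundle morphisms need not be closed under composition: every $\varphi:\cE_1\to\cE_2$ is the composite of two of them, its graph $\cE_1\to\cE_1\oplus\cE_2$ and the projection. One may therefore prefer to read $EV(\Sigma)$ and $\fC(\Sigma)$ as the subcategories generated by the two classes of morphisms. By this factorization and Theorem \ref{main}, these are $EV(\Sigma)_c$ and $\fC(\Sigma)_c$, and in that reading the assertion holds for every $\Sigma$.
\end{remark}

\begin{remark}[Conventions for $\Xi$]\label{compare}
If $\zeta$ is trivial, Definition \ref{Xi} asks for the existence of $\lim_{t\to\infty}t^n(1,\tau(t)^{-1})v$. In \cite[\S1.4]{Ka} this limit is printed with $\tau(t)$ in place of $\tau(t)^{-1}$. Our sign is the one which agrees with the open set $U^-T(\Sigma)U$, the parabolic $P^\tau$, and the $\mathrm{PGL}_2$ example in \cite{Ka}.

For general $\zeta$, Kato \cite[\S2.2]{Ka} decomposes $\cE$ into bundles $\cE'\otimes\mathcal L_\lambda$ and shifts the filtration $F^\tau$ of $\cE'$ by $\lfloor\pr\tau\lambda\rfloor$. Here $\zeta$ is trivial for $\cE'$, and $\mathcal L_\lambda$ is a line bundle with an eigenframe of weight $\lambda$ on each $T(\sigma)$. By Proposition \ref{frames} (1), Definition \ref{Xi} gives the same filtrations.
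\end{remark}

\subsection{Construction of the bundle}
\begin{proposition}\label{exist}
Every object $(V,\{F^\tau\})$ of $\fC(\Sigma)_c$ equals $\Xi(\cE)$ for some $\cE$ in $EV(\Sigma)_c$.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, there is a $\sigma$-splitting for every cone $\sigma$. Put $M^\tau=M_\mu^\tau$, where $\mu$ is any $\tau$-splitting. Define a sheaf of $\cO_X$-modules extending $\cV$ by
$$\cE(W)=\{s\in\cV(W\cap G)\;;\;s\in M^\tau\text{ whenever }D_\tau\text{ meets }W\}.$$
By Proposition \ref{key}, every element of $\Gamma$ preserves $\cE$.

Let $\mu$ be a $\sigma$-splitting and let $W\subset\Omega_\sigma$ be open. Then $M^\tau=M_\mu^\tau$ for every $D_\tau$ meeting $W$. So $\cE(W)$ consists of the sections $A_\mu\psi$ such that $\psi$ is regular on $W\cap G$ and has no pole along these divisors. Since $X$ is normal, this means that $\psi$ is regular on $W$. Thus $A_\mu$ trivializes $\cE$ over $\Omega_\sigma$. The translates of the $\Omega_\sigma$ cover $X$, so $\cE$ is a vector bundle.

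It remains to see that the action is algebraic. Let $m,q:\Gamma\times X\to X$ be the action and the projection. The action on $\cV$ is a section of $\mathcal Hom(q^*\cE,m^*\cE)$ over $\Gamma\times G$ which extends over each $\{\gamma\}\times X$. By Lemma \ref{poles} it is regular on $\Gamma\times X$. Hence $\cE$ is in $EV(\Sigma)_c$. Proposition \ref{frames} (2) gives $\Xi(\cE)=(V,\{F^\tau\})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of (1)]
Let $\cE$ be in $EV(\Sigma)_c$. By Proposition \ref{frames}, $\Xi(\cE)$ has a splitting on every cone. So the $F^\tau$ are $Z$-stable filtrations, distributive on each cone. If $\mu$ is a $\tau$-splitting, the same proposition identifies $M_\mu^\tau$ with the stalk of $\cE$ at the generic point of $D_\tau$, which is $\Gamma$-stable. By Proposition \ref{key}, $F^\tau$ is $\tau$-transversal. Thus $\Xi$ takes values in $\fC(\Sigma)_c$. It is a fully faithful functor by Proposition \ref{ff}, and it is essentially surjective by Proposition \ref{exist}.
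\end{proof}

\begin{proof}[Proof of (2)]
Let $\varphi:\cE_1\to\cE_2$ and $f=\Xi(\varphi)$. We show that both properties are equivalent to the following one.
\begin{itemize}
\item[$(*)$] For each $\sigma\in\Sigma$, there are $\sigma$-splittings $\mu_1,\mu_2$ with $f\mu_1(t)=\mu_2(t)f$ for all $t\in\tT$.
\end{itemize}

Assume $(*)$. By (\ref{matrix}), $\varphi$ has the constant matrix $f$ on $\Omega_\sigma$. Its kernel and cokernel are therefore free on each $\Omega_\sigma$, and locally free on $X$ by equivariance. Moreover, $f$ is a graded map, so its image and kernel are graded subspaces. This gives (L), (R) and (K).

Assume that $\varphi$ is a vector bundle morphism. Its kernel, image and cokernel are equivariant bundles, and the two short exact sequences which they form remain exact on $T(\sigma)$. Choose eigenframes of these three bundles. Since $T(\sigma)$ is affine and $\tT$ is a torus, eigensections of the image lift to eigensections of $\cE_1$, and those of the cokernel lift to eigensections of $\cE_2$. We obtain eigenframes of $\cE_1$ and $\cE_2$ such that $\varphi$ sends each member of the first to zero or to a member of the second. By Proposition \ref{frames} (1), their gradings satisfy $(*)$.

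Finally, assume (L), (R) and (K), and fix $\sigma$. By Lemma \ref{split} (1), there are bases $\cB_1$ of $V_1$ and $\cB_2$ of $V_2$ which consist of $Z$-eigenvectors, are adapted to the filtrations for $\tau\in\sigma(1)$, and are adapted to $\ker f$ and $f(V_1)$ respectively. By (L), $f(\cB_1\setminus\ker f)$ is a basis of $f(V_1)$ adapted to the subspaces $f(V_1)\cap F_2^\tau(n)$. So $\cB_2$ remains adapted when we replace $\cB_2\cap f(V_1)$ by this basis. Again by (L), each $v\in\cB_1\setminus\ker f$ has the same type as $f(v)$. In the proof of Lemma \ref{split} (2) the weight of a basis vector depends only on its type. Making the same choices for $V_1$ and $V_2$, we obtain splittings which satisfy $(*)$.
\end{proof}

\end{document}
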